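\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definit}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Soap bubbles and optimal stability in rough domains]{Optimal stability for Alexandrov's Soap Bubble Theorem in Lipschitz, H\"older and uniformly $C^0$ domains, without diameter bounds}
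\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate at which a domain becomes uniformly close to a ball as the $L^r$ deviation of its mean curvature tends to zero. We do so for every $1\le r\le\infty$, in the class of boundaries that are locally graphs with an arbitrary prescribed modulus of continuity, and in every class $C^{k,\al}$ with $k\ge0$ and $0<\al\le1$. The constants depend on no bound for the diameter, the volume or the perimeter.

This improves a theorem of Gon\c calves da Silva and Poggesi, which requires $k\ge1$, a diameter bound and a restricted range of $r$. Below the Lipschitz class a new regime appears: for $C^{0,\al}$ domains in $\RR^N$, with $N\ge4$ and $\al<1$, stability is linear exactly when $r\ge\frac{N-2+\al}{1+\al}$, and otherwise the optimal exponent is $\frac{\al r}{N-2+\al-r}$. Explicit examples show that all our profiles are sharp, including the powers of the logarithms.
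\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art and motivation}
By Alexandrov's Soap Bubble Theorem \cite{Al}, a bounded domain $\Om\subset\RR^N$ whose boundary $\Ga$ has constant mean curvature $H$ is a ball. We normalize $H$ to be $1$ for the unit ball, and set
\[
H_0:=\frac{|\Ga|}{N|\Om|},\qquad \ve:=\|H-H_0\|_{L^r(\Ga)},\qquad
\rho_e(z):=\max_{x\in\Ga}|x-z|,\qquad \rho_i(z):=\min_{x\in\Ga}|x-z|.
\]
The problem studied here is to bound $\rho_e(z)-\rho_i(z)$ in terms of $\ve$, for a suitable center $z$.

Some a priori assumption is needed, since a domain with small $\ve$ may resemble a union of several balls; see \cite{CM,JN,Po}. For uniformly $C^{1,1}$ boundaries of bounded area, Ciraolo and Vezzoni \cite{CV} proved a linear estimate when $r=\infty$. Magnanini and Poggesi \cite{MP1,MP2,MP3} treated $L^1$ and $L^2$ deviations under uniform sphere conditions and a diameter bound. Krummel and Maggi \cite{KM} obtained linear estimates for nearly spherical sets. Recently, Figalli and Zhang \cite{FZ} controlled the excess and the asymmetry in measure of sets with small excess by the $L^2$ deviation, at the sharp rate. Those two quantities do not control $\rho_e-\rho_i$.

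The work closest to ours is that of Gon\c calves da Silva and Poggesi \cite{GP}; see also \cite{GP2} for a recent survey and for anisotropic $L^2$ estimates. For $C^{k,\al}$ domains with $k\ge1$, and for $r>1$ with $r\ge\frac{2N-2}{N+1}$, they proved that
\begin{equation}\label{eq:GP}
\rho_e(z)-\rho_i(z)\le C
\begin{cases}
\ve & \text{if } r>\frac{N-1}2,\\
\ve\max\{\log(1/\ve),1\} & \text{if } r=\frac{N-1}2,\\
\ve^{\frac{(k+\al)r}{N-1+(k+\al-2)r}} & \text{if } r<\frac{N-1}2,
\end{cases}
\end{equation}
where $C$ depends on $N,k,\al,r$, the $C^{k,\al}$ regularity of $\Ga$ and the diameter of $\Om$. Their examples show that the last exponent is sharp when $k+\al>2-1/r$. The proof of \eqref{eq:GP} uses the equicontinuity of the normal to show that $\Ga$ is $C^1$-close to a sphere.

We remove all quantitative assumptions on the normal, as well as the diameter bound. Already for Lipschitz domains, a small deviation need not imply $C^1$-closeness to a sphere. H\"older domains may even carry spikes that are much longer than they are wide, and these change both the exponent in \eqref{eq:GP} and the threshold for linear stability.

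\subsection{Main results: optimal stability in the whole regularity scale}
Throughout the paper, a \emph{domain} is a bounded connected open set whose boundary is of class $C^1$ and has distributional mean curvature $H\in L^1(\Ga)$. This holds, for instance, if $\Ga$ is of class $C^1\cap W^{2,1}$. The assumption only serves to give a meaning to $\ve$, and no constant depends on it. The quantitative information is carried by the classes $\cD^{k,\al}(\ell,L)$ and $\cD(\ell,\mu)$ of Definition \ref{def:classes}: in balls of radius $\ell$, the boundary is a graph with $C^{k,\al}$ norm at most $L$, or with modulus of continuity $\mu$, respectively.

For $s>0$, we define a critical exponent $r_s$ and, when $r<r_s$, a stability exponent $\tau_{s,r}$ by
\[
r_s:=\begin{cases}\dfrac{N-2+s}{1+s}& \text{if } s<1,\\[2mm] \dfrac{N-1}{2}& \text{if } s\ge1,\end{cases}
\qquad
\tau_{s,r}:=\begin{cases}\dfrac{sr}{N-2+s-r}& \text{if } s<1,\\[2mm] \dfrac{sr}{N-1+(s-2)r}& \text{if } s\ge1.\end{cases}
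\]
The stability profile is
\[
\Phi_{s,r}(\ve):=\begin{cases}
\ve& \text{if } r>r_s,\\
\ve\,\big[\log(e+1/\ve)\big]^{b_s}& \text{if } r=r_s,\\
\ve^{\tau_{s,r}}& \text{if } r<r_s,
\end{cases}
\qquad\text{where}\qquad
b_s:=\begin{cases}
1& \text{if } N=3,\\
\frac{N-3}{N-1}& \text{if } N\ge4,\ s\ge1,\\
0& \text{if } N\ge4,\ s<1.
\end{cases}
\]
For $N=2$ we have $r_s<1$, so the profile is always linear.

\begin{thm}[$C^{k,\al}$ domains, $k\ge0$]\label{thm:main}
Let $N\ge2$ and $k\ge0$ be integers, $0<\al\le1$, $1\le r\le\infty$ and $\ell,L,R>0$. There are $\ve_0,C>0$, depending only on these parameters, with the following property. If $\Om\in\cD^{k,\al}(\ell,L)$ satisfies $H_0\ge1/R$ and $\ve\le\ve_0$, then its center of mass $z$ lies in $\Om$ and
\begin{equation}\label{eq:main}
\rho_e(z)-\rho_i(z)\le 2\max_{x\in\Ga}\Big||x-z|-\frac1{H_0}\Big|\le C\,\Phi_{k+\al,r}(\ve).
\end{equation}
\end{thm}

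\begin{rem}
\begin{enumerate}[(i)]
\item The condition $H_0\ge1/R$ only fixes the scale. It holds, for example, for arbitrarily long chains of overlapping unit balls. Thus a bound on the diameter is part of the conclusion.
\item Theorem \ref{thm:main} contains \eqref{eq:GP}. Indeed, if $\Om$ has diameter $d_\Om$, the divergence theorem gives $H_0\ge1/d_\Om$, and for $\ve>\ve_0$ one simply uses $\rho_e-\rho_i\le d_\Om$. For $k\ge1$ the theorem also adds the missing values of $r$, and lowers the power of the logarithm from $1$ to $\frac{N-3}{N-1}$ when $N\ge4$.
\item For $L^2$ deviations and $C^{0,\al}$ domains with $\al<1$, the profile is linear if $N\le4$, and is $\ve^{2\al/(N-4+\al)}$ if $N\ge5$.
\end{enumerate}
\end{rem}

The case $k=0$ follows from a result for an arbitrary modulus $\mu$. Set
\[
S_{\mu,r}(\ve):=\max_{\sigma>0}\,\min\Big\{\mu(\sigma),\frac{\ve^r}{\sigma^{N-2-r}}\Big\}\quad\text{if } r<N-2,
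\qquad S_{\mu,r}(\ve):=0\quad\text{if } r\ge N-2 .
\]
Up to constants, this is the height of the tallest spike allowed by $\mu$ and $\ve$, with $\sigma$ playing the role of its width.

\begin{thm}[Uniformly $C^0$ domains]\label{thm:modulus}
Let $N\ge2$, $1\le r\le\infty$, $\ell,R>0$, and let $\mu$ be a modulus. There are $\ve_0,C>0$, depending only on $N,r,\ell,\mu,R$, with the following property. If $\Om\in\cD(\ell,\mu)$ satisfies $H_0\ge1/R$ and $\ve\le\ve_0$, then its center of mass $z$ lies in $\Om$ and
\begin{equation}\label{eq:modulus}
\rho_e(z)-\rho_i(z)\le 2\max_{x\in\Ga}\Big||x-z|-\frac1{H_0}\Big|\le C\big(\Phi_{1,r}(\ve)+S_{\mu,r}(\ve)\big).
\end{equation}
\end{thm}

Neither profile can be improved, for any choice of the exponents or of the modulus.

\begin{thm}[Optimality]\label{thm:opt}
Let $N\ge2$, $1\le r\le\infty$ and $0<\ell\le1/12$. Let the pair $(\cD,\Phi)$ be either $(\cD(\ell,\mu),\Phi_{1,r}+S_{\mu,r})$ for some modulus $\mu$, or $(\cD^{k,\al}(\ell,L),\Phi_{k+\al,r})$ with $k\ge0$, $0<\al\le1$ and $L\ge L_0(N,k)$. There is $c>0$ such that, for every small $\eta>0$, some smooth $\Om\in\cD$ with $B_1\subset\Om\subset B_2$ satisfies
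\[
\|H-H_0\|_{L^r(\Ga)}\le\eta\qquad\text{and}\qquad \inf_{z\in\Om}\big(\rho_e(z)-\rho_i(z)\big)\ge c\,\Phi(\eta).
\]
\end{thm}

The range of $r$ in Theorem \ref{thm:modulus} is also the largest possible: for $0<r<1$ stability fails even among uniformly Lipschitz domains. We point out that our constants come in part from a compactness argument and are not explicit.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects definitions and classical tools.

Theorems \ref{thm:main} and \ref{thm:modulus} are proved in Section \ref{sec:proof}. We first confine $\Ga$ to a thin annulus, by localizing the distance function approach of Montiel and Ros \cite{MR} (used for stability in \cite{JN}). We then linearize at the sphere, in the spirit of \cite{Fu,KM,FZ}, to get an $L^1$ estimate. Finally, we look at the part of $\Ga$ farthest from the sphere. If its area is large we adapt Talenti's level set method \cite{Ta}. If its area is small we adapt Topping's covering argument \cite{To}, using the modulus to bound the radii from below.

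Section \ref{sec:opt} contains the proof of Theorem \ref{thm:opt}. Appendix \ref{app:limit} proves a regularity lemma for limit domains, and Appendix \ref{app:small r} gives the counterexample for $r<1$.

\section{Preliminaries}\label{sec:prelim}

We write $n:=N-1$ and $y=(y',y_N)\in\RR^n\times\RR$. Balls in $\RR^N$ and $\RR^n$ are denoted by $B_t$ and $B_t'$, and $\nu$ is the outer unit normal to $\Ga$. Integrals over hypersurfaces are taken with respect to $\cH^n$. The mean curvature is characterized by
\begin{equation}\label{eq:first variation}
\int_\Ga\dv_\Ga X=n\int_\Ga H\,X\cdot\nu\qquad\text{for all Lipschitz } X:\Ga\to\RR^N .
\end{equation}

\begin{definit}\label{def:classes}
A \emph{modulus} is a continuous, increasing, concave function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu(t)\ge t$. A domain $\Om$ belongs to $\cD(\ell,\mu)$ if for every $p\in\Ga$ there are orthonormal coordinates $y$ centered at $p$ and a function $u:B'_\ell\to\RR$ such that
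\[
\Om\cap B_\ell(p)=\{y_N<u(y')\}\cap B_\ell(p),\qquad u(0)=0,\qquad |u(y')-u(\tilde y')|\le\mu(|y'-\tilde y'|).
\]
The class $\cD^{k,\al}(\ell,L)$ is defined by replacing the last condition with $\|u\|_{C^{k,\al}(B'_\ell)}\le L$.
\end{definit}

Every equicontinuous family of functions on a closed ball admits a modulus in this sense. We may always assume that $\ell\le1$.

We record some properties of such a chart. Since $\sigma\le\mu(\sigma)$,
\begin{equation}\label{eq:balls}
B_\sigma(p-te_N)\subset\Om\quad\text{and}\quad B_\sigma(p+te_N)\subset\RR^N\setminus\overline\Om\qquad\text{if }\ 2\mu(\sigma)\le t\le\ell/2 .
\end{equation}
Let $B':=B'_{\ell_1}$, where $\mu(\ell_1)=\ell/4$; in particular $\ell_1\le1/4$. The graph $\Sigma$ of $u$ over $B'$ is a relatively open subset of $\Ga$, and $\nu_N\ge0$ on $\Sigma$. Vertical tangent planes are allowed. By the area formula, the projection to $B'$ carries the measure $\nu_N\,d\cH^n$ on $\Sigma$ to $dy'$. Hence H\"older's inequality gives
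\begin{equation}\label{eq:projected}
\int_\Sigma|H-H_0|\,\nu_N\le|B'|^{1-1/r}\,\ve .
\end{equation}
Now fix a nonzero $0\le\phi\in C_c^\infty(B')$. Taking $X=\phi(y')e_N$ on $\Sigma$ in \eqref{eq:first variation}, we find that $n\int_\Sigma H\phi\,\nu_N\le\int_{B'}|\na\phi|\,dy'$. Therefore
\begin{equation}\label{eq:H0 bound}
H_0\le C(N,\ell,\mu)\,(1+\ve).
\end{equation}

We will use the Michael--Simon inequality (\cite{MS}, \cite[Theorem 18.6]{Si}): if $n\ge2$ and $\phi\ge0$ is Lipschitz, then
\begin{equation}\label{eq:MS}
\Big(\int_\Ga\phi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C(N)\int_\Ga\big(|\na_\Ga\phi|+|H|\phi\big).
\end{equation}
We will also use the following Gagliardo--Nirenberg inequality (see \cite{BM}), valid for $s=k+\al>1$:
\begin{equation}\label{eq:GN}
\|\na g\|_{L^\infty(B')}\le C\,\|g\|_{L^\infty(B')}^{1-1/s}\,\|g\|_{C^{k,\al}(B')}^{1/s}.
\end{equation}

Finally, we describe limits of domains. Let $\Om_j\in\cD(\ell,\mu)$ and $d_j:=\dist(\cdot,\RR^N\setminus\Om_j)$. Along a subsequence, the signed distances $d_j-\dist(\cdot,\Om_j)$ converge locally uniformly, possibly to $\pm\infty$. Let $\Om_\infty$ and $\Ga_\infty$ be the sets where the limit is positive and zero, respectively. We call $\Om_\infty$ a \emph{limit} of $(\Om_j)$; it may be empty, unbounded or disconnected. Every $p\in\Ga_\infty$ is a limit of points $p_j\in\Ga_j$. By the Arzel\`a--Ascoli theorem, along a further subsequence the frames at $p_j$ converge and the functions $u_j$ converge uniformly to some $u$. In $B_\ell(p)$, the sets $\Om_\infty$ and $\Ga_\infty$ are then the subgraph and the graph of $u$. It follows that $\Ga_\infty=\partial\Om_\infty$, that $\chi_{\Om_j}\to\chi_{\Om_\infty}$ in $L^1_{\rm loc}$, and that $d_j\to\dist(\cdot,\RR^N\setminus\Om_\infty)$ locally uniformly.

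\begin{lem}\label{lem:limit}
Let $N\ge3$, $\Om_j\in\cD(\ell,\mu)$ and $\|H_j-1\|_{L^r(\Ga_j)}\to0$. Then the boundary of every limit of $(\Om_j)$ is smooth and has mean curvature $1$.
\end{lem}

The proof is given in Appendix \ref{app:limit}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:modulus}}\label{sec:proof}

Each class $\cD^{k,\al}(\ell,L)$ is contained in some $\cD(\ell,\mu)$. If $\ve\le1$, then $1/R\le H_0\le C$ by \eqref{eq:H0 bound}. Dilating $\Om$ by the factor $H_0$ therefore changes $\ell$, $L$, $\mu$, $\ve$ and the profiles only by bounded factors. So, in this section, we assume that
\[
\Om\in\cD(\ell,\mu),\qquad H_0=1,\qquad \ve\le1,\qquad \int_\Om x\,dx=0 .
\]
Unless otherwise stated, constants depend only on $N,r,\ell,\mu$. We set
\[
f:=H-1,\qquad w(x):=|x|-1,\qquad \xi(x):=\na w(x)=x/|x| .
\]

\subsection{Reduction to a thin annulus}

\begin{lem}\label{lem:annulus}
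There is a constant $C$ with the following property. For every $\delta\in(0,1/2)$ there is $\ve_0>0$ such that, if $\ve\le\ve_0$, then
\begin{equation}\label{eq:annulus}
B_{1-\delta}\subset\Om\subset B_{1+\delta}
\end{equation}
and
\begin{equation}\label{eq:orientation}
|\nu-\xi|^2=2(1-\nu\cdot\xi)\le C\,|\na_\Ga w|^2\qquad\text{on }\Ga .
\end{equation}
\end{lem}

\begin{proof}
To prove \eqref{eq:annulus}, take any sequence $\Om_j\in\cD(\ell,\mu)$ with $|\Ga_j|=N|\Om_j|$ and $\ve_j\to0$. It suffices to show that, up to translations and a subsequence, $B_{1-\delta_j}\subset\Om_j\subset B_{1+\delta_j}$ with $\delta_j\to0$, since the centers of mass then tend to $0$.

If $N=2$, then $H_j$ is the derivative of the tangent angle. Its integral over a component $\gamma$ of $\Ga_j$ is $2\pi$ for the outer component and $-2\pi$ for the others. Thus $\big||\gamma|\mp2\pi\big|\le\ve_j(1+|\gamma|)$. It follows that $\Ga_j$ is connected when $\ve_j<1$, that $|\Ga_j|\to2\pi$, and that $\|H_j-1\|_{L^1}\to0$. Integrating, we see that suitable translates of $\Ga_j$ converge in $C^1$ to the unit circle. In Steps 1 and 2 we assume that $N\ge3$.

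\emph{Step 1: $\limsup_j\max d_j\ge1$.}
Suppose instead that $d_j\le\la<1$ for all large $j$. Let $\Om_\infty$ be a limit of arbitrary translates of the $\Om_j$, and set
\[
d:=\dist(\cdot,\RR^N\setminus\Om_\infty)\le\la,\qquad U:=\tfrac12d^2-d .
\]
By Lemma \ref{lem:limit}, $\Ga_\infty$ is smooth and its principal curvatures $\kappa_i$ have average $1$. Recall that $d$ is locally semiconcave in $\Om_\infty$, and that at almost every point of $\Om_\infty$
\[
\Delta d=-\sum_{i=1}^n\frac{\kappa_i}{1-d\kappa_i}\le-\frac n{1-d}.
\]
Here the $\kappa_i$ are evaluated at the nearest boundary point, and we used Jensen's inequality. By semiconcavity, the inequality holds in the sense of distributions. Hence $\Delta U=1-(1-d)\Delta d\ge N$ in $\Om_\infty$. Moreover, $U$ vanishes outside $\Om_\infty$, and near $\Ga_\infty$ it is smooth up to the boundary, with outer normal derivative $1$. Therefore the distribution
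\[
T:=\Delta U-N\chi_{\Om_\infty}+\cH^n|_{\Ga_\infty}
\]
is a nonnegative measure on $\RR^N$.

We claim that $T(B_2)>0$ if $0\in\overline{\Om_\infty}$. Otherwise $\Delta U=N$ in $\Om_\infty\cap B_2$, so $U$ and $d=1-\sqrt{1+2U}$ are smooth there, and $|\na d|=1$. Starting from a point of $\Om_\infty\cap B_1$, we can follow the flow of $\na d$ for unit time without leaving $\Om_\infty\cap B_2$. We reach a point where $d>1$, which is impossible.

Now fix $0\le\phi\in C_c^\infty(B_3)$ with $\phi=1$ on $B_2$. Set $U_j:=\frac12d_j^2-d_j$ and
\[
Q_j(x):=\int_{\RR^N}U_j\,\Delta\phi(\cdot-x)-N\int_{\Om_j}\phi(\cdot-x)+\int_{\Ga_j}\phi(\cdot-x).
\]
If $\Om_j-x_j$ converges to $\Om_\infty$ along a subsequence, then the lower semicontinuity of the perimeter gives $\liminf Q_j(x_j)\ge\int\phi\,dT$ along that subsequence. Since the points $x_j$ are arbitrary, the properties of $T$ yield
\[
\liminf_j\,\inf_{\RR^N}Q_j\ge0,\qquad \liminf_j\,\inf_{\Om_j}Q_j>0 .
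\]
The function $Q_j$ vanishes outside $\Om_j+B_3$. By \eqref{eq:balls} and $d_j<1$, we have $|\Om_j\cap B_5(x)|\ge c$ for all $x\in\Om_j+B_3$. Integrating in $x$ gives $|\Om_j+B_3|\le C|\Om_j|$. Thus $\int Q_j\,dx>0$ for large $j$. On the other hand, by Fubini's theorem,
\[
\int_{\RR^N}Q_j\,dx=\big(|\Ga_j|-N|\Om_j|\big)\int_{\RR^N}\phi\,dx=0,
\]
a contradiction.

\emph{Step 2: proof of \eqref{eq:annulus}.}
By Step 1, after translating and passing to a subsequence, we have $d_j(0)\to1$ and $\Om_j$ has a limit $\Om_\infty$. Then $B_1\subset\Om_\infty$ and $\partial B_1$ touches $\Ga_\infty$. Both hypersurfaces have mean curvature $1$, so by the strong maximum principle $\partial B_1$ is a component of $\Ga_\infty$. For each small $\eta>0$ and all large $j$, the set $\Om_j$ therefore contains $B_{1-\eta}$ and does not meet $\partial B_{1+\eta}$. Being connected, it is contained in $B_{1+\eta}$.

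\emph{Step 3: proof of \eqref{eq:orientation}.}
Let $e$ be the vertical direction of a chart at $p\in\Ga$. We claim that there are $c_0,\delta_0>0$ such that $e\cdot\xi(p)\ge c_0$ whenever \eqref{eq:annulus} holds with $\delta\le\delta_0$. If not, passing to a limit, we find unit vectors $p,e$ with $e\cdot p\le0$ such that $B_1$ is a subgraph in the direction $e$ inside $B_\ell(p)$. The latter property forces $e\cdot x\ge0$ for all $x\in\partial B_1$ near $p$, and hence $e\cdot p>0$. This proves the claim.

Since $e\cdot\nu(p)\ge0$, we get $|\nu+\xi|\ge c_0$ on $\Ga$. Now \eqref{eq:orientation} follows from
\[
|\na_\Ga w|^2=1-(\nu\cdot\xi)^2=\tfrac14|\nu+\xi|^2\,|\nu-\xi|^2. \qedhere
\]
\end{proof}

From now on we assume \eqref{eq:annulus} and \eqref{eq:orientation}, with $\delta$ small in terms of $N,r,\ell,\mu$. In particular $|\Ga|=N|\Om|\le C$, and so $\|f\|_{L^q(\Ga)}\le C\ve$ for $1\le q\le r$.

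\subsection{A linear estimate in $L^1$}
Choosing $X=\phi\,\xi$ in \eqref{eq:first variation}, with $\phi$ Lipschitz, we obtain
\begin{equation}\label{eq:PDE}
\int_\Ga\na_\Ga w\cdot\na_\Ga\phi=\int_\Ga F\phi,\qquad F:=nH\,\nu\cdot\xi-\frac{n-|\na_\Ga w|^2}{1+w}.
\end{equation}
By \eqref{eq:orientation},
\begin{equation}\label{eq:F}
|F-nw|\le n|f|+C\big(w^2+|\na_\Ga w|^2\big).
\end{equation}

\begin{lem}\label{lem:L1}
We have $\|w\|_{L^1(\Ga)}\le C\ve$.
\end{lem}

\begin{proof}
Let $\cE:=\int_\Ga(w^2+|\na_\Ga w|^2)$. Taking $\phi=w$ in \eqref{eq:PDE} and using $|w|\le\delta$, we get, for small $\delta$,
\begin{equation}\label{eq:energy}
\cE\le C\delta\big(\|w\|_{L^1(\Ga)}+\ve\big).
\end{equation}
Since $\Ga$ need not be a radial graph, we introduce the function
\[
\omega(\theta):=\int_0^\infty(\chi_\Om-\chi_{B_1})(t\theta)\,dt,\qquad\theta\in\Sn .
\]
The radial projection $\Ga\to\Sn$ has Jacobian $|\nu\cdot\xi|\,|x|^{-n}$. For almost every $\theta$, the ray through $\theta$ meets $\Ga$ transversally in an odd number $m(\theta)$ of points. At $(m-1)/2$ of them $\nu\cdot\xi<0$, and there $|\na_\Ga w|\ge c$ by \eqref{eq:orientation}. So the area formula gives $\int_{\Sn}(m-1)\le C\cE$. If $m(\theta)=1$, then $w=\omega(\theta)$ at the intersection point. Since $1\le|\nu\cdot\xi|+|\na_\Ga w|^2$, the area formula now yields
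\begin{equation}\label{eq:w omega}
\|w\|_{L^1(\Ga)}\le C\|\omega\|_{L^1(\Sn)}+C\cE .
\end{equation}

Let $\psi\in C^\infty(\Sn)$, extended to be homogeneous of degree $0$. The fields $w\psi|x|^{-n}\xi$ and $|x|^{2-n}\na\psi$ have divergences $|x|^{-n}\psi$ and $|x|^{-n}\Delta_{\Sn}\psi$, and they have no flux through $\Sn$. Using also \eqref{eq:orientation} and $\na_\Ga w\cdot\na_\Ga\psi=-(\nu\cdot\xi)(\nu\cdot\na\psi)$, we obtain
\begin{align}
\int_{\Sn}\omega\psi&=\int_\Ga w\psi\,|x|^{-n}\,\nu\cdot\xi=\int_\Ga w\psi+O\big(\|\psi\|_{C^0}\cE\big),\label{eq:omega1}\\
\int_{\Sn}\omega\,\Delta_{\Sn}\psi&=\int_\Ga|x|^{2-n}(\nu-\xi)\cdot\na\psi=-\int_\Ga\na_\Ga w\cdot\na_\Ga\psi+O\big(\|\psi\|_{C^1}\cE\big).\notag
\end{align}
Combining these with \eqref{eq:PDE} and \eqref{eq:F} gives
\begin{equation}\label{eq:linearized}
\Big|\int_{\Sn}\omega\,(\Delta_{\Sn}+n)\psi\Big|\le C\|\psi\|_{C^1}(\ve+\cE).
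\end{equation}
Moreover, $0=\int_\Om x\,dx=\int_\Ga(w+\frac12w^2)\nu=\int_\Ga w\,\xi+O(\cE)$. By \eqref{eq:omega1}, this implies $|\int_{\Sn}\omega\,\theta|\le C\cE$.

The kernel of $\Delta_{\Sn}+n$ consists of the linear functions. By the $W^{2,p}$ estimate with $p>n$, every smooth $g$ on $\Sn$ with $|g|\le1$ can thus be written as $g=a\cdot\theta+(\Delta_{\Sn}+n)\psi$, with $|a|+\|\psi\|_{C^1}\le C$. From \eqref{eq:linearized} and duality we get $\|\omega\|_{L^1}\le C(\ve+\cE)$. For small $\delta$, the conclusion follows from \eqref{eq:energy} and \eqref{eq:w omega}.
\end{proof}

\subsection{From $L^1$ closeness to uniform closeness}
We have to estimate $h:=\max_\Ga|w|\le\delta$. We may assume that $h>0$, and hence that $\ve>0$. If $h=\max_\Ga w$, set $v:=w$ and $D:=\Om$. Otherwise set $v:=-w$ and $D:=\RR^N\setminus\overline\Om$. In both cases $v\le h$ in $D$, and $v(p)=h$ at some $p\in\Ga$. For $0<t<h$, let
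\[
A(t):=\cH^n(\Ga\cap\{v>t\}),\qquad V(t):=\int_{D\cap\{v=t\}}|x|^{-n}.
\]
The field $|x|^{-n}\na v$ is divergence free. Hence, for almost every $t$,
\begin{equation}\label{eq:V}
V(t)=\int_{\Ga\cap\{v>t\}}|x|^{-n}\,\nu\cdot\xi\le2^nA(t).
\end{equation}
The next two lemmas treat the cases where $A(h/2)$ is large and small, respectively.

\begin{lem}\label{lem:thick}
Let $s\ge1$ and $0<\gamma\le1/2$. If $A(h/2)\ge\gamma h^{n/s}$, then $h\le C\,\Phi_{s,r}(\ve)$, where $C$ depends also on $s$ and $\gamma$.
\end{lem}

\begin{proof}
Let $\eta\in(0,1)$ be a small constant to be chosen. By Lemma \ref{lem:L1}, $A(h/4)\le C\ve/h$. Since $\Phi_{s,r}(\ve)\ge\ve$, we may therefore assume that $A(h/4)\le\eta$ and $h\ge\ve$. Set $a:=\gamma h^{n/s}$. It suffices to show that
\begin{equation}\label{eq:thick}
h\le C\ve\begin{cases}1&\text{if } r>n/2,\\ |\log a|^{b_s}&\text{if } r=n/2,\\ a^{2/n-1/r}&\text{if } r<n/2.\end{cases}
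\end{equation}
Indeed, in the second case $|\log a|\le C\log(e+1/\ve)$, and in the third case \eqref{eq:thick} reads $h^{1/\tau_{s,r}}\le C\ve$.

By \eqref{eq:F}, $|F|\le K(|f|+h+|\na_\Ga v|^2)$ for some constant $K$. For $0<t<t'\le h$, we test \eqref{eq:PDE} with $\phi=e^{Kv}\min\{(v-t)^+,t'-t\}$. The terms $K\phi|\na_\Ga v|^2$ cancel, and we are left with
\begin{equation}\label{eq:levels}
\int_{\Ga\cap\{t<v\le t'\}}|\na_\Ga v|^2\le C(t'-t)\,G(t),\qquad G(t):=\int_{\Ga\cap\{v>t\}}(|f|+h).
\end{equation}
Using \eqref{eq:V}, \eqref{eq:orientation}, and \eqref{eq:levels} with $t'=h$, we find that $A\le CV+ChG$. Since $G\le\ve A^{1-1/r}+hA$ and $h\le\delta$ is small, this gives
\begin{equation}\label{eq:A V}
A(t)\le C_1V(t)+C_1h\,\ve\,A(t)^{1-1/r}\qquad\text{for a.e. } t.
\end{equation}
If $C_1h\ve a^{-1/r}\ge1/2$, then $h\le2C_1h^2\ve a^{-1/r}\le C\ve a^{2/n-1/r}$, because $a\ge\gamma h^n$. In this case \eqref{eq:thick} holds.

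Otherwise, \eqref{eq:A V} gives $A(t)\le2C_1V(t)$ for almost every $t\in(h/4,h/2)$, since $A(t)\ge a$ there. The boundary of $D\cap\{v=t\}$ relative to the sphere $\{v=t\}$ is contained in $\Ga$, and $0<V(t)\le2^n\eta$. For small $\eta$, the isoperimetric inequality on this sphere yields
\[
P(t):=\cH^{n-1}(\Ga\cap\{v=t\})\ge c\,V(t)^{1-1/n}\ge c\,A(t)^{1-1/n}.
\]
By the coarea formula, the Cauchy--Schwarz inequality and \eqref{eq:levels},
\[
\Big(\int_t^{t'}P\Big)^2\le C\big(A(t)-A(t')\big)(t'-t)\,G(t).
\]
Letting $t'\downarrow t$, we obtain $P^2\le C(-A')G$ almost everywhere.

Let $f^*$ be the decreasing rearrangement of $|f|$, and let $f^{**}(y):=\frac1y\int_0^yf^*$. Then $G\le A\,(f^{**}(A)+h)$, so that
\[
1\le C\,(-A')\,A^{2/n-1}\big(f^{**}(A)+h\big)\qquad\text{a.e. in }(h/4,h/2).
\]
On this interval $A$ is nonincreasing, with values in $[a,\eta]$. Integrating, we find that
\[
h\le C\int_a^1y^{2/n-1}f^{**}(y)\,dy+C\eta^{2/n}h ,
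\]
with $C$ independent of $\eta$. We choose $\eta$ so that the last term is at most $h/2$. The bound $f^{**}(y)\le\ve y^{-1/r}$ now gives \eqref{eq:thick}, except when $r=n/2>1$. In that case, H\"older's inequality bounds the integral by $\|f^{**}\|_{L^r}|\log a|^{1-1/r}$. Since $1-1/r=b_s$, and $\|f^{**}\|_{L^r}\le\frac r{r-1}\ve$ by Hardy's inequality, \eqref{eq:thick} follows again.
\end{proof}

\begin{lem}\label{lem:thin}
There is $\gamma=\gamma(N)\in(0,1/2]$ such that, if $A(h/2)<\gamma h^n$, then $h\le C\big(\ve+S_{\mu,r}(\ve)\big)$.
\end{lem}

\begin{proof}
Note that $B_{h/2}(p)\subset\{v>h/2\}$. We may assume that $\delta\le\ell_1$. If $n=1$, the chart at $p$ gives $A(h/2)\ge h/2$, so there is nothing to prove. Let $n\ge2$, set $q:=\min\{r,n-1\}$, and define $\sigma$ by $\mu(\sigma)=h/16$. By \eqref{eq:balls}, there is a unit vector $e$ such that every point $x$ of the segment $I:=\{p+te:\ h/8\le t\le h/4\}$ satisfies
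\[
B_\sigma(x)\subset D,\qquad B_{h/4}(x)\subset\{v>h/2\}.
\]
We claim that for every $x\in I$ there is $\la\in(\sigma,h/4]$ such that
\begin{equation}\label{eq:good ball}
\int_{\Ga\cap B_\la(x)}|f|^q\ge c\,\la^{n-q}\ge c\,\la\,\sigma^{n-1-q}.
\end{equation}

Set $m(\la):=\cH^n(\Ga\cap B_\la(x))$ and $\la_i:=2^{-i}h/4$. Let $\vartheta=\vartheta(N)\in(0,1)$ be small. By the hypothesis and \eqref{eq:V}, if $\gamma$ is small in terms of $N$ and $\vartheta$, then
\[
m(\la_0)<\vartheta\la_0^n,\qquad |D\cap B_{\la_0}(x)|\le2^n\int_{h/2}^hV(t)\,dt\le4^n\gamma h^N<\tfrac12|B_{\la_0}| .
\]
Since $D$ fills $B_\sigma(x)$, there is $\la_*\in(\sigma,\la_0)$ such that $D$ fills exactly half of $B_{\la_*}(x)$. The relative isoperimetric inequality gives $m(\la_*)\ge c(N)\la_*^n$. So, if $\vartheta\le2^{-n}c(N)$, the radius $\la_j\in[\la_*,2\la_*)$ satisfies $m(\la_j)\ge\vartheta\la_j^n$. Let $i\ge1$ be the first index with this property, and let $\la:=\la_{i-1}$. Then $\la>\sigma$ and
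\[
m(\la/2)\ge\vartheta(\la/2)^n,\qquad m(\la)<\vartheta\la^n .
\]
We apply \eqref{eq:MS} to a cut-off function between $B_{\la/2}(x)$ and $B_\la(x)$. Since $|H|\le1+|f|$ and $\la\le1$, we get
\[
\vartheta^{1-1/n}\la^{n-1}\le C(N)\,\vartheta\la^{n-1}+C(N)\int_{\Ga\cap B_\la(x)}|f| .
\]
For small $\vartheta$, the last integral is therefore at least $c\la^{n-1}$. H\"older's inequality and $m(\la)\le\la^n$ now give \eqref{eq:good ball}.

By Vitali's covering lemma, we can select disjoint balls as in \eqref{eq:good ball} whose fivefold enlargements cover $I$. Their radii add up to at least $h/80$. Summing \eqref{eq:good ball} over these balls, we obtain
\[
h\,\sigma^{n-1-q}\le C\int_\Ga|f|^q\le C\ve^q .
\]
If $r\ge n-1$, this gives $h\le C\ve^{n-1}\le C\ve$. If $r<n-1$, then together with $h=16\mu(\sigma)$ it gives $h\le C\min\{\mu(\sigma),\ve^r\sigma^{r+2-N}\}\le C\,S_{\mu,r}(\ve)$.
\end{proof}

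\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Fix $\delta$ small enough for the preceding lemmas, and take $\ve_0$ from Lemma \ref{lem:annulus}. Then $0\in\Om$ and $\rho_e(0)-\rho_i(0)\le2h$. Let $\gamma$ be the constant of Lemma \ref{lem:thin}. If $A(h/2)<\gamma h^n$, that lemma gives \eqref{eq:modulus}. Otherwise \eqref{eq:modulus} follows from Lemma \ref{lem:thick} with $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=0$. We may assume that $L\ge1$, and we use Theorem \ref{thm:modulus} with $\mu(t)=L(t^\al+t)$. It suffices to check that, up to constant factors,
\begin{equation}\label{eq:equivalence}
\Phi_{1,r}(\ve)+S_{\mu,r}(\ve)\simeq\Phi_{\al,r}(\ve)\qquad\text{for }\ve\le1 .
\end{equation}
If $r\ge N-2$, then $S_{\mu,r}=0$ and $\Phi_{1,r}=\Phi_{\al,r}$. If $r<N-2$, then $N\ge4$ and $S_{\mu,r}(\ve)\simeq\ve^\tau$ with $\tau:=\frac{\al r}{N-2+\al-r}$. We have $\tau\le\frac r{N-1-r}$, with equality for $\al=1$; this settles the case $\al=1$. If $\al<1$, then $r_\al>r_1$, and $\tau\ge1$ exactly when $r\ge r_\al$. Hence the left-hand side of \eqref{eq:equivalence} is comparable to $\ve$ for $r\ge r_\al$, and to $\ve^\tau$ for $r<r_\al$, as required.

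Let now $k\ge1$ and $s=k+\al$. In the chart at $p$, let $g(y')$ be the value of $v$ at the point $(y',u(y'))$. Then $\|g\|_{C^{k,\al}(B')}\le C$ and $|g|\le g(0)=h$. By \eqref{eq:GN}, $|\na g|\le Ch^{1-1/s}$, so $g>h/2$ in a ball of radius $ch^{1/s}$. Hence $A(h/2)\ge ch^{n/s}$, and Lemma \ref{lem:thick} gives \eqref{eq:main}.
\end{proof}

\section{Optimality of Theorems \ref{thm:main} and \ref{thm:modulus}}\label{sec:opt}

In this section we prove Theorem \ref{thm:opt}. As in \cite{GP}, we add small bumps to the sphere. For a radial function $\Psi\in C_c^\infty(B'_{1/4})$ with $0\le\Psi\le1/2$, let
\[
\Om_\Psi:=\big\{x:\ |x'|<1,\ |x_N|<u(x')\big\},\qquad u(x'):=\sqrt{1-|x'|^2}+\Psi(x').
\]
Then $B_1\subset\Om_\Psi\subset B_2$. At boundary points with $|p'|\le1/3$ we use charts in the directions $\pm e_N$, noting that the hemisphere has slope less than $1/2$ over $B'_{5/12}$. At the other boundary points, $\Om_\Psi$ agrees with $B_1$ in $B_\ell(p)$. Thus $\Om_\Psi\in\cD(\ell,\mu)$ if $\Psi$ has modulus of continuity $\mu/2$, and $\Om_\Psi\in\cD^{k,\al}(\ell,L_0)$ if $\|\Psi\|_{C^{k,\al}}\le1$.

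The points $\pm(1+\Psi(0))e_N$ and $\pm e_1$ lie on $\Ga$. So, for $z\in\Om_\Psi$, we have $\rho_e(z)^2\ge(1+\Psi(0))^2+|z|^2$ and $\rho_i(z)^2\le1+|z|^2$. Since $\rho_e+\rho_i\le8$,
\begin{equation}\label{eq:gap}
\rho_e(z)-\rho_i(z)\ge\Psi(0)/4 .
\end{equation}
Taking $X=x$ in \eqref{eq:first variation} gives $(H_0-1)N|\Om_\Psi|=\int_\Ga(H-1)\,x\cdot\nu$. In all the examples below $|\Ga|\le C$, and therefore
\[
\ve\le C\|H-1\|_{L^r(\Ga)} .
\]

Fix $0\le\beta\in C_c^\infty((1/8,1/4))$ with $\int\beta^N=1$, and set $\psi(\varrho):=\int_\varrho^\infty\beta^N$. Then $\psi$ is nonincreasing, equals $1$ on $[0,1/8]$, and satisfies $|\psi''|\le C|\psi'|^{1-1/N}$. Below, $\kappa>0$ is a small fixed constant and $t\to0$.

\subsection{The profiles $\Phi_{s,r}$ with $s=k+\al\ge1$}
Over $B'_{1/4}$ we have $nH=-a^{ij}(\na u)\,\partial_{ij}u$, where the $a^{ij}$ are smooth and $a^{ij}(\zeta)=\delta_{ij}+O(|\zeta|^2)$. Subtracting the equation of the hemisphere, we find that, if $|\na\Psi|\le1$,
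\begin{equation}\label{eq:H example}
|H-1|\le C\big(|\Delta\Psi|+(|x'|+|\na\Psi|)^2|D^2\Psi|+|\na\Psi|\big).
\end{equation}
In each of the following cases $\|\Psi\|_{C^{k,\al}}\le C\kappa$.
\begin{enumerate}[(a)]
\item If $r>n/2$, take $\Psi=\kappa t\,\psi(|x'|)$. Then $\Psi(0)=\kappa t$ and $\ve\le Ct$.
\item If $r<n/2$, take $\Psi=\kappa t^s\psi(|x'|/t)$. Then $\Psi(0)=\kappa t^s$ and $\ve\le Ct^{s-2+n/r}=Ct^{s/\tau_{s,r}}$.
\item If $r=n/2>1$, take $t=2^{-J}$ and $\Psi=\kappa t^{k+2}\sum_{i=0}^{J-1}\psi(2^i|x'|)$. The gradients of the summands have disjoint supports, and the $L^{n/2}$ norm of the Hessian is scale invariant. Hence $\Psi(0)=\kappa t^{k+2}J$ and $\ve\le Ct^{k+2}J^{2/n}$. The resulting power $1-2/n=b_s$ of the logarithm is the one in the Brezis--Wainger inequality \cite{BW}.
\item If $r=n/2=1$, take $\Psi=-\kappa t^{k+2}\psi(|x'|)\log(t^2+|x'|^2)$. Then $|D^j\Psi|\le C_j\kappa t^{k+2}(t+|x'|)^{-j}$ for $j\ge1$. The function $\Delta\log(t^2+|x'|^2)=4t^2(t^2+|x'|^2)^{-2}$ has integral $4\pi$ over $\RR^2$. So \eqref{eq:H example} gives $\ve\le Ct^{k+2}$, while $\Psi(0)=2\kappa t^{k+2}\log(1/t)$.
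\end{enumerate}
In each case, call $\eta$ the upper bound found for $\ve$. Then $\Psi(0)\ge c\,\Phi_{s,r}(\eta)$. All small values of $\eta$ are attained, up to a bounded factor in (c). By \eqref{eq:gap}, this proves Theorem \ref{thm:opt} for $\cD^{k,\al}(\ell,L)$ when $k+\al\ge1$. For $s=1$ and small $\kappa$, these domains belong to every class $\cD(\ell,\mu)$.

\subsection{Spikes and the profile $S_{\mu,r}$}
Let $r<N-2$, and take $\Psi=\kappa\mu(t)\psi(|x'|/t)$. Since $\mu$ is concave and increasing,
\[
|\Psi(x')-\Psi(y')|\le C\kappa\,\mu(t)\min\{1,|x'-y'|/t\}\le C\kappa\,\mu(|x'-y'|).
\]
So $\Om_\Psi\in\cD(\ell,\mu)$ for small $\kappa$. Regard $u$ as a function of $\varrho=|x'|\in(0,t)$, and set $M:=\kappa\mu(t)/t\ge\kappa$ and $W:=\sqrt{1+(u')^2}$. Both summands of $u$ are nonincreasing, so
\[
\max\{1,M|\psi'|\}\le W\le CM,
\]
where $\psi$ and its derivatives are evaluated at $\varrho/t$. In particular $|\Ga|\le C+CMt^n\le C$. The principal curvatures are $-u'/(\varrho W)$ and $-u''/W^3$. Since $r<N$, we have $|\psi''|^r\le C|\psi'|^{r-1}$. Thus
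\[
|H-1|^r\,W\le C\varrho^{-r}W+Ct^{-r}M\,(M|\psi'|)^{r-1}W^{1-3r}\le CM\varrho^{-r}.
\]
Integrating against $\varrho^{n-1}d\varrho$ over $(0,t)$, we get
\[
\ve^r\le CMt^{n-r}\le C_2\,\mu(t)\,t^{N-2-r},\qquad\text{with } C_2\ge1 .
\]
Given a small $\eta$, choose $t$ so that the right-hand side equals $\eta^r$. Then $S_{\mu,r}(\eta)\le C_2\mu(t)=C_2\Psi(0)/\kappa$, and \eqref{eq:gap} gives $\rho_e-\rho_i\ge c\,S_{\mu,r}(\eta)$.

For each $\eta$ we now take either this domain or the one constructed above for $s=1$, according to which of $S_{\mu,r}(\eta)$ and $\Phi_{1,r}(\eta)$ is larger. This proves Theorem \ref{thm:opt} for $\cD(\ell,\mu)$. The remaining case $k=0$ follows by choosing $\mu(t)=t^\al+t$ and using \eqref{eq:equivalence}. \qed

\appendix

\section{Proof of Lemma \ref{lem:limit}}\label{app:limit}

Let $p\in\Ga_\infty$, and let $u_j\to u$ be the chart functions at points $p_j\to p$, as in Section \ref{sec:prelim}. We use Serrin's theorem \cite[Theorem 16.11]{GT}: on a bounded $C^2$ open subset of $\RR^n$ whose boundary has mean curvature at least $\frac n{n-1}$, the Dirichlet problem for graphs of mean curvature $1$ is solvable for all continuous boundary data. It applies to $B'$, since $\ell_1\le1/4$ and $n\ge2$. So there is $\bar u\in C^\infty(B')\cap C(\overline{B'})$, equal to $u$ on $\partial B'$, such that
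\[
\bar\nu:=\frac{(-\na\bar u,1)}{\sqrt{1+|\na\bar u|^2}}\qquad\text{satisfies}\qquad\dv\bar\nu=n\quad\text{in } B'\times\RR .
\]
It suffices to show that $u=\bar u$.

We work in the $j$-th coordinate system, on the graph $\Sigma_j$ of $u_j$ over $B'$. Set $\zeta:=y_N-\bar u(y')$, so that $\na\zeta=\bar\nu/\bar\nu_N$. Let $g:\RR\to\RR$ be smooth, nondecreasing and zero near $0$, with $g$ and $g'$ bounded. We write $g,g'$ for $g(\zeta),g'(\zeta)$. For large $j$, the support of $g(\zeta)$ meets $\Sigma_j$ only above a fixed compact subset of $B'$, on which $\bar\nu_N\ge c>0$.

If $Y$ is a smooth field on $B'\times\RR$ whose support meets $\Sigma_j$ in a compact set, then
\begin{equation}\label{eq:stokes}
\int_{\Sigma_j}\big(\nu_N\dv Y-\nu\cdot\partial_NY\big)=0 .
\end{equation}
Indeed, after cutting off $Y$ away from that compact set, this is the flux through $\Ga_j$ of the divergence free field $(\dv Y)e_N-\partial_NY$. Using \eqref{eq:first variation} with $X=ge_N$ and \eqref{eq:stokes} with $Y=g\bar\nu$, we obtain
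\[
\int_{\Sigma_j}g'\Big(1-\frac{\nu_N}{\bar\nu_N}\,\nu\cdot\bar\nu\Big)=n\int_{\Sigma_j}H_j\,g\,\nu_N,
\qquad
\int_{\Sigma_j}g'\Big(\frac{\nu_N}{\bar\nu_N}-\nu\cdot\bar\nu\Big)=-n\int_{\Sigma_j}g\,\nu_N .
\]
We add these identities. Since $\nu_N\ge0$, arguing as in \eqref{eq:projected} gives
\[
E_j:=\int_{\Sigma_j}g'\,|\nu-\bar\nu|^2\le2\int_{\Sigma_j}g'\,(1-\nu\cdot\bar\nu)\Big(1+\frac{\nu_N}{\bar\nu_N}\Big)=2n\int_{\Sigma_j}(H_j-1)\,g\,\nu_N\longrightarrow0 .
\]
Next we use \eqref{eq:stokes} with $Y=y_1\,g\,e_1$. Since $c\le\bar\nu_N\le\nu_N+|\nu-\bar\nu|$ where $g'\neq0$, and $\int_{\Sigma_j}\nu_N^2\le|B'|$, we find that
\[
\Big|\int_{B'}g(u_j-\bar u)\,dy'\Big|=\Big|\int_{\Sigma_j}y_1\,g'\Big(\nu_1-\frac{\bar\nu_1}{\bar\nu_N}\nu_N\Big)\Big|\le C\int_{\Sigma_j}g'\,|\nu-\bar\nu|\le C\big(E_j^{1/2}+E_j\big).
\]
Hence $\int_{B'}g(u-\bar u)\,dy'=0$ for every $g$ as above. Taking first $g\ge0$ and then $g\le0$, we conclude that $u=\bar u$. \qed

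\section{Failure of stability for $0<r<1$}\label{app:small r}

For $a_1,a_2\ge0$ with $a_1+a_2=1/10$, let
\[
E:=\big\{x\in\RR^N:\ (|x_1|+a_1)^2+(|x_2|-a_2)^2+x_3^2+\dots+x_N^2<1\big\}.
\]
This set is not a ball. Away from $\{x_1x_2=0\}$, its boundary consists of pieces of unit spheres, on which $x=\nu+(-a_1\operatorname{sgn}x_1,\,a_2\operatorname{sgn}x_2,0,\dots,0)$. The divergence theorem therefore gives
\[
N|E|-|\partial E|=2a_2\,\cH^n(E\cap\{x_2=0\})-2a_1\,\cH^n(E\cap\{x_1=0\}).
\]
By continuity, we can choose $a_1,a_2$ so that this quantity vanishes.

The boundary of $E$ is the radial graph of $\sqrt{\beta^2+1-a_1^2-a_2^2}-\beta$, where $\beta(\theta):=a_1|\theta_1|-a_2|\theta_2|$. In this formula, replace the absolute value with a smooth function that agrees with it outside $(-t,t)$ and has first and second derivatives bounded by $1$ and $C/t$. We obtain smooth, uniformly Lipschitz domains $\Om_t$ of bounded diameter, which converge to $E$ as $t\to0$. On $\partial\Om_t$ we have $H=1$ outside a set of area $O(t)$, on which $|H|\le C/t$. Moreover $H_0\to1$. Hence, for $0<r<1$,
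\[
\int_{\partial\Om_t}|H-H_0|^r\le Ct^{1-r}+C|H_0-1|^r\longrightarrow0,
\]
while $\inf_{z\in\Om_t}(\rho_e(z)-\rho_i(z))$ stays bounded away from zero.

\end{document}
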